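\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ph}{\widehat{\mathbf{P}}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Cinf}{\mathcal{C}_{\infty}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{A short proof of the asymptotics for 2D near-critical first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each site of the triangular lattice passage time 0 with probability $p$ and 1 otherwise. For $p>1/2$, Yao (2019) compared the passage time from the origin to the infinite 0-time cluster with the critical passage time to distance $L(p)$, the correlation length. He showed that the $L^1$ distance between the two, and the difference of their variances, are bounded uniformly in $p$. We give a short proof of this theorem, which also bounds every moment of the difference. The proof rests on a single estimate for pivotal sites, obtained from the five-arm exponent and the BK inequality. The statement on variances follows from the same estimate by resampling a ball around the origin.

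\textbf{Keywords}: percolation; first passage percolation; correlation length; pivotal site; arm event

\textbf{AMS 2010 Subject Classification}: 60K35, 82B43
\end{abstract}

\section{Introduction}
\subsection{The model}
Let $\mathbb{T}$ be the triangular lattice, with site set $\V=\{x+ye^{\pi i/3}:x,y\in\mathbb{Z}\}$. In a configuration $\omega\in\{0,1\}^{\V}$, a site $v$ is \textbf{open} if $\omega(v)=0$ and \textbf{closed} if $\omega(v)=1$. Paths are self-avoiding. The passage time $T(\gamma)$ of a path $\gamma$ is the number of its closed sites. The \textbf{first-passage time} $T(A,B)$ between two sets of sites is the least passage time of a path joining them.

In \textbf{Bernoulli first-passage percolation} (FPP) the sites are independently open with probability $p$, and we write $\Pb_p$ for the resulting law. We realize all these laws on one probability space, with measure $\Pb$ and expectation $\Eb$. Let $(U_v)_{v\in\V}$ be independent and uniform on $[0,1]$, and call $v$ \textbf{$p$-open} if $U_v\leq p$. The corresponding first-passage times are denoted by $T_p$. The critical point is $1/2$. For $p>1/2$ the $p$-open sites almost surely have exactly one infinite cluster, $\Cinf(p)$.

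Identify each site with the face of the dual hexagonal lattice centered at it. Let $B(r)$ consist of the sites whose hexagons lie in the disc of radius $r$ around 0, and put $T(0,\partial B(r)):=T(0,\V\setminus B(r))$.

At criticality, passage times grow logarithmically, as shown by Chayes, Chayes and Durrett \cite{CCD86}. Kesten and Zhang \cite{KZ97} proved a central limit theorem (see also \cite{DLW17}), and Yao \cite{Yao18} computed the constants on $\mathbb{T}$ by means of CLE$_6$. They are
\[
\kappa:=\frac{1}{2\sqrt{3}\pi},\qquad \sigma^2:=\frac{2}{3\sqrt{3}\pi}-\frac{1}{2\pi^2}.
\]
We quote these results in the form recorded in Section 1.1 of \cite{Yao19}. They are needed only for Corollary \ref{cor}.

\begin{theorem}[\cite{KZ97,Yao18}]\label{critical}
Let $c_n:=T_{1/2}(0,\partial B(n))$. As $n\to\infty$,
\[
\frac{c_n}{\log n}\to\kappa\ \text{ a.s.},\qquad
\frac{\Eb[c_n]}{\log n}\to\kappa,\qquad
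\frac{\Var[c_n]}{\log n}\to\sigma^2,\qquad
\frac{c_n-\Eb[c_n]}{\sqrt{\Var[c_n]}}\stackrel{d}{\longrightarrow}N(0,1).
\]
\end{theorem}

Below, $c$ and $C$ are positive constants whose values vary from one occurrence to the next. They never depend on $p$, on a site or on a scale. The constant $C_q$ may depend on $q$, and $\|\cdot\|_q$ is the norm of $L^q(\Pb)$.

\subsection{Main results}
Let $L(p)$ be the correlation length, whose definition is recalled in Section \ref{pre}. For $p>1/2$ set
\[
X=X(p):=T_p(0,\Cinf(p)),\qquad Y=Y(p):=T_{1/2}(0,\partial B(L(p))).
\]
With $q=1$, the following is Theorem 2 of \cite{Yao19}.

\begin{theorem}\label{main}
For all $p>1/2$ and $q\geq1$,
\begin{align}
\|X-Y\|_q&\leq C_q,\label{main1}\\
|\Var[X]-\Var[Y]|&\leq C.\label{main2}
\end{align}
\end{theorem}

As in \cite{Yao19}, this transfers Theorem \ref{critical} to the supercritical side.

\begin{corollary}[Corollary 1 in \cite{Yao19}]\label{cor}
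Let $\ell(p):=-\frac43\log(p-1/2)$. As $p\searrow1/2$,
\[
\frac{X(p)}{\ell(p)}\to\kappa\ \text{ a.s.},\qquad
\frac{\Eb[X(p)]}{\ell(p)}\to\kappa,\qquad
\frac{\Var[X(p)]}{\ell(p)}\to\sigma^2,
\]
and, for some function $\eta(p)\to0$,
\[
\frac{X(p)-(1+\eta(p))\kappa\,\ell(p)}{\sigma\sqrt{\ell(p)}}\stackrel{d}{\longrightarrow}N(0,1).
\]
\end{corollary}

The paper \cite{Yao19} also has separate results on subsequential limits at criticality and on the cluster graph, which we do not discuss.

The only earlier proof of Theorem \ref{main} that we know is the original one. It treats the mean by Russo's formula. Pivotal sites are controlled by the Beffara--Nolin comparison of monochromatic and polychromatic arms \cite{BN11}, and by half-plane arm estimates near $\partial B(L(p))$. Most of the work goes into the variance. One differentiates it in $p$, decorrelates the passage time from each pivotal event, and then compares two martingales of Kesten--Zhang type term by term. Damron, Hanson and Lam \cite{DHL23} also use the Kesten--Zhang martingale to compare variances, for two different critical weight distributions.

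Our proof differs in three ways.
\begin{itemize}
\item We compare passage times \emph{to infinity} throughout, changing the parameter only in a ball around 0. No boundary estimate is then needed.
\item Around a pivotal site we cut space into annuli at the nearest closed sites of the geodesic. The first annulus has four arms, the intermediate ones have five, and the last has so many that the BK inequality suffices. Thus \cite{BN11} is not needed.
\item The bound on the mean shows that, with high probability, $Y-X$ does not feel the sites at distance much less than $L(p)$ from 0. It is therefore almost uncorrelated with the contribution of those sites to $Y$. This gives (\ref{main2}) without a derivative of the variance or a martingale.
\end{itemize}

Several ideas are borrowed. From \cite{Yao19} we take the reduction to pivotal sites and Kesten's scaling relation, and the observation that a pivotal site has four arms until a second closed circuit appears. That paper also remarks that an inhomogeneous measure would avoid the boundary in the case of the mean, and that a theorem of Reimer could replace \cite{BN11}. Counting closed circuits and decoupling along open ones are classical tools \cite{CCD86,KZ97}. Five-arm events were used in \cite{KSZ98} to control places where two circuits come close. Cutting arms at their defects is familiar from Proposition 18 of \cite{Nol08}, and a similar decomposition around an edge of a geodesic appears in \cite{BHSS23}.

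\section{Notation and preliminaries}\label{pre}
We use the FKG and BK inequalities for product measures freely; see \cite{Gri99}.

Fix a small $\varepsilon_0>0$. For $p>1/2$, the \textbf{correlation length} $L=L(p)$ is the least integer $n\geq1$ such that $[0,n]^2$ has a $p$-open horizontal crossing with probability at least $1-\varepsilon_0$. We call $\Ph$ an \textbf{intermediate measure} if it is a product measure under which every site is open with a probability in $[1/2,p]$.

A \textbf{circuit} is a path of at least three sites whose endpoints are adjacent; we regard it as a Jordan curve. A \textbf{ring} is either a circuit surrounding 0 or the set $\{0\}$. Every infinite path from 0 meets every ring. If $W$ is a finite connected set of sites containing 0, then the sites outside $W$ that are adjacent to $W$ contain a ring (see Chapter 2 of \cite{Kes82}).

For integers $1\leq r<R$, let
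\[
A(v;r,R):=\{u\in\V:r\leq|u-v|<R\}.
\]
An \textbf{arm} is a path in this annulus from a neighbor of $\{u:|u-v|<r\}$ to a neighbor of $\{u:|u-v|\geq R\}$. We need two kinds of events:
\begin{itemize}
\item $\mathcal{A}_k(v;r,R)$, for $k=4,5$: there are $k$ disjoint arms, each open or closed, and both types occur;
\item $\mathcal{B}_k(v;r,R)$: there are $k$ disjoint closed arms.
\end{itemize}
If $R\leq r$, the annulus is empty and these events are the whole space. Put $\pi_k(r,R):=\Pb_{1/2}[\mathcal{A}_k(0;r,R)]$. Prescribing the types and the cyclic order of the arms changes $\pi_k$ only by a bounded factor (Proposition 20 in \cite{Nol08}).

The following facts are classical; see \cite{Kes87,Nol08} and Section 2.2 of \cite{BKN18}. These sources use boxes rather than discs, which affects only the constants. Throughout, $1\leq r\leq R$ and $p>1/2$.
\begin{enumerate}[(i)]
\item \emph{RSW bounds.} Under $\Pb_{1/2}$, each of the following has probability at least $c$: $A(0;r,2r)$ contains an open ring; $A(0;r,8r)$ contains an open arm. Also, $\Pb_{1/2}[\mathcal{B}_1(0;r,R)]\leq C(r/R)^{\alpha}$ for some $\alpha>0$.
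\item \emph{Five and four arms} (Theorem 24 and Proposition 17 in \cite{Nol08}; Section 2.2 of \cite{BKN18}). For some $\varepsilon\in(0,1)$,
\[
\pi_5(r,R)\leq C(r/R)^2,\qquad \pi_4(r,R)\geq c(r/R)^{2-\varepsilon},\qquad \pi_4(1,r)\pi_4(r,R)\leq C\pi_4(1,R).
\]
\item \emph{Stability} (Theorem 27 in \cite{Nol08}). If $\Ph$ is intermediate and $R\leq L$, then $\Ph[\mathcal{A}_k(v;r,R)]\leq C\pi_k(r,R)$ for $k=4,5$.
\item \emph{Kesten's relation} (Proposition 34 in \cite{Nol08}). $(p-1/2)L^2\pi_4(1,L)\leq C$.
\item \emph{Connection to infinity} (from Lemma 39 in \cite{Nol08}). $\Pb[B(L)\cap\Cinf(p)\neq\emptyset]\geq c$.
\item \emph{Exponent of $L$} (\cite{SW01}; used only for Corollary \ref{cor}). $L(p)=(p-1/2)^{-4/3+o(1)}$ as $p\searrow1/2$.
\end{enumerate}

Fix an integer $K\geq2/\alpha$. For every intermediate $\Ph$, every $r\geq1$ and every $1\leq R\leq L$,
\begin{gather}
\Ph[\mathcal{A}_5(v;r,R)]\leq C(r/R)^2,\qquad \Ph[\mathcal{B}_K(v;r,R)]\leq C(r/R)^2,\label{many}\\
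(p-1/2)\,\Ph[\mathcal{A}_4(v;1,R)]\leq CR^{-2}(R/L)^{\varepsilon}.\label{four}
\end{gather}
The bounds (\ref{many}) are trivial if $R\leq r$. Otherwise the first follows from (ii) and (iii), and the second from monotonicity, the BK inequality and (i). By (iii) and (ii), the left side of (\ref{four}) is at most $C(p-1/2)\pi_4(1,L)(L/R)^{2-\varepsilon}$, so (\ref{four}) follows from (iv).

Let $\tau(\omega)$ be the least passage time of an infinite path from 0. If it is finite, we call a minimizing path a \textbf{geodesic}. The next lemma is the usual duality between paths and circuits (compare Proposition 2.4 in \cite{Yao18}).

\begin{lemma}\label{dual}
Suppose $\tau(\omega)<\infty$. Then $\tau(\omega)$ is the maximal number of disjoint closed rings. Moreover, the closed sites of any geodesic lie on pairwise disjoint closed rings, one site on each.
\end{lemma}
\begin{proof}
For $1\leq k\leq\tau(\omega)$ let $W_k:=\{u:T(0,u)<k\}$. This set is finite, since otherwise K\"onig's lemma gives an infinite path from 0 with passage time less than $k$. If $W_k$ is empty, then $k=1$ and 0 is closed, and we put $\Gamma_k:=\{0\}$. Otherwise $W_k$ is connected and contains 0, and we let $\Gamma_k$ be a ring of sites outside $W_k$ and adjacent to it. In both cases every $u\in\Gamma_k$ is closed and satisfies $T(0,u)=k$. So the $\Gamma_k$ are $\tau(\omega)$ disjoint closed rings. A geodesic meets every closed ring and has exactly $\tau(\omega)$ closed sites. Both claims follow.
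\end{proof}

\section{Supercritical regime}
Fix $p>1/2$. We estimate the probability of being pivotal in Section \ref{sec-piv}. We deduce (\ref{main1}) in Section \ref{sec-mean}, (\ref{main2}) in Section \ref{sec-var}, and Corollary \ref{cor} in Section \ref{sec-cor}.

\subsection{Pivotal sites}\label{sec-piv}
Let $\omega^v$ and $\omega_v$ be obtained from $\omega$ by making $v$ open and closed, respectively. Call $v$ \textbf{pivotal} if $\tau(\omega^v)<\tau(\omega_v)$; the difference is then 1. This event does not depend on the state of $v$.

\begin{lemma}\label{piv}
For every intermediate measure $\Ph$ and every site $v$ with $|v|\leq L$,
\[
(p-1/2)\,\Ph[v\text{ is pivotal}]\leq C(1+|v|)^{\varepsilon-2}L^{-\varepsilon}.
\]
\end{lemma}
\begin{proof}
For $v=0$, use (\ref{four}) with $R=1$. Otherwise choose $n\geq0$ with $2^n\leq|v|<2^{n+1}$, and suppose that $v$ is pivotal. A geodesic $\gamma$ of $\omega^v$ must pass through $v$, and it is also a geodesic of $\omega_v$. We work in $\omega_v$, with the rings that Lemma \ref{dual} attaches to the closed sites of $\gamma$. The open disc of radius $2^n$ around $v$ does not contain 0. Hence every ring has a site outside this disc, and so do both parts of $\gamma$ issuing from $v$.

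List in increasing order, with multiplicity, the distances from $v$ to the other closed sites of $\gamma$ in the disc. Extend the list by repeating the value $2^n$, and let $r_1\leq\dots\leq r_K$ be its first $K$ terms. Put $m_k:=\lfloor\log_2r_k\rfloor$ and $m_{K+1}:=n$, and consider the disjoint annuli
\[
A^{(0)}:=A(v;1,2^{m_1}),\qquad A^{(k)}:=A(v;2^{m_k+1},2^{m_{k+1}})\quad(1\leq k\leq K).
\]
Suppose that $A^{(k)}$ is not empty.
\begin{itemize}
\item Its hole contains at least $k+1$ closed sites of $\gamma$, counting $v$. The ring of each of them crosses $A^{(k)}$ twice. So $A^{(k)}$ has $2k+2$ disjoint closed arms.
\item If $k<K$, then $A^{(k)}$ contains no closed site of $\gamma$. So the two parts of $\gamma$ provide two disjoint open arms.
\end{itemize}
Consequently $\mathcal{A}_4$ occurs in $A^{(0)}$, $\mathcal{A}_5$ occurs in $A^{(k)}$ for $1\leq k<K$, and $\mathcal{B}_K$ occurs in $A^{(K)}$. None of the annuli contains $v$, so these events also occur in $\omega$.

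For fixed values of $m_1,\dots,m_K$ the $K+1$ events are independent. Summing over these values and using (\ref{many}) and (\ref{four}), we get
\begin{align*}
(p-1/2)\,\Ph[v\text{ is pivotal}]
&\leq C\sum_{0\leq m_1\leq\dots\leq m_K\leq n}4^{-m_1}\Big(\frac{2^{m_1}}{L}\Big)^{\varepsilon}\prod_{k=1}^K4^{m_k-m_{k+1}}\\
&\leq C4^{-n}\sum_{m=0}^n(n-m+1)^{K-1}\Big(\frac{2^m}{L}\Big)^{\varepsilon}
\leq C4^{-n}\Big(\frac{2^n}{L}\Big)^{\varepsilon}.\qedhere
\end{align*}
\end{proof}

\subsection{Study of the mean}\label{sec-mean}
Put $\Lambda_{-1}:=\emptyset$ and $\Lambda_j:=\{v\in\V:|v|<2^j\}$ for $j\geq0$. Let $J\geq0$ be the largest integer with $\Lambda_J\subset B(L)$, so that $2^J\leq L\leq2^{J+1}$. We partition $\V$ into the shells
\[
S_j:=\Lambda_j\setminus\Lambda_{j-1}\quad(0\leq j\leq J),\qquad S_{J+1}:=\V\setminus\Lambda_J.
\]
For $W\subset B(L)$ and $h\in\{p,1\}$, let $\omega[W,h]$ be the configuration whose open sites are the $1/2$-open sites of $W$ and the $h$-open sites outside $W$. Define
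\[
Y_j:=\tau(\omega[\Lambda_j,1]),\qquad Z_j:=\tau(\omega[\Lambda_j,p])\qquad(-1\leq j\leq J),
\]
and $Y_{J+1}:=Z_{J+1}:=Y$. All these variables are almost surely finite. Clearly $Y_{-1}=0$. Also $Z_{-1}=X$, because an infinite path with finite passage time ends in $\Cinf(p)$, and a path that reaches $\Cinf(p)$ can be continued to infinity at no cost. Thus $(Y_j)$ leads from 0 to $Y$, and $(Z_j)$ leads from $X$ to $Y$. Both have bounded increments in the following sense.

\begin{lemma}\label{incr}
For $0\leq j\leq J+1$ and $q\geq1$, we have $\|Y_j-Y_{j-1}\|_q\leq C_q$ and $\|Z_j-Z_{j-1}\|_q\leq C_q$.
\end{lemma}
\begin{proof}
Let $\overline\omega:=\omega[B(L),p]$. A site that is closed in any $\omega[W,h]$ is closed in $\overline\omega$. Let $N_j$ be the maximal number of disjoint $\overline\omega$-closed rings that meet $S_j$. If two of the configurations $\omega[W,h]$ agree outside $S_j$, they have the same closed rings avoiding $S_j$. By Lemma \ref{dual}, their values of $\tau$ then differ by at most $N_j$. For the last increment we also use
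\begin{equation}\label{last}
0\leq Y-\tau(\omega[B(L),1])\leq1.
\end{equation}
Indeed, $B(L)$ is the set of sites in a convex region, so every site outside it is joined to infinity by a horizontal half-line avoiding it. The two quantities in (\ref{last}) therefore differ only in that $Y$ counts the first site outside $B(L)$. Hence, for $0\leq j\leq J+1$,
\[
|Y_j-Y_{j-1}|\leq N_j+1,\qquad |Z_j-Z_{j-1}|\leq N_j+1.
\]
The BK inequality, applied in finite boxes increasing to $\V$, gives $\Pb[N_j\geq k]\leq\Pb[N_j\geq1]^k$. It remains to show that $\Pb[N_j=0]\geq c$.

This is clear for $j=0$. For $1\leq j\leq J+1$, let $\mathcal{H}_j$ be the event that a $1/2$-open path joins a $1/2$-open ring in $\Lambda_{j-1}$ to a $1/2$-open ring in $A(0;2^j,2^{j+1})$. By (i) and FKG, $\Pb[\mathcal{H}_j]\geq c$. If $j\leq J$, a closed ring meeting $S_j$ would separate the two open rings, so $N_j=0$ on $\mathcal{H}_j$.

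If $j=J+1$, the outer ring surrounds $B(L)$. When in addition $B(L)\cap\Cinf(p)\neq\emptyset$, the inner ring is joined to infinity by an $\overline\omega$-open path, and so $N_{J+1}=0$. By (v) and FKG, these two events occur together with probability at least $c$.
\end{proof}

The next lemma says that changing the parameter well below the correlation length rarely has any effect.

\begin{lemma}\label{small}
For $0\leq j\leq J$, we have $\Pb[Z_j\neq X]\leq C2^{-\varepsilon(J-j)}$.
\end{lemma}
\begin{proof}
Pass from $\omega[\emptyset,p]$ to $\omega[\Lambda_j,p]$ by adding the sites of $\Lambda_j$ to $W$ one at a time. Every configuration along the way has an intermediate law. Adding $v$ increases $\tau$ by 1 if $1/2<U_v\leq p$ and $v$ is pivotal, and otherwise leaves $\tau$ unchanged. These two conditions are independent. Since $Z_j-X$ is a nonnegative integer, Lemma \ref{piv} gives
\[
\Pb[Z_j\neq X]\leq\Eb[Z_j-X]\leq CL^{-\varepsilon}\sum_{v\in\Lambda_j}(1+|v|)^{\varepsilon-2}\leq C(2^j/L)^{\varepsilon}\leq C2^{-\varepsilon(J-j)}.\qedhere
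\]
\end{proof}

\begin{proof}[Proof of (\ref{main1})]
Since $X=Z_{-1}\leq Z_0\leq\dots\leq Z_J$, Lemma \ref{small} shows that $\Pb[Z_j\neq Z_{j-1}]\leq C2^{-\varepsilon(J-j)}$ for $j\leq J$. For $j=J+1$ this bound is trivial. By the Cauchy--Schwarz inequality and Lemma \ref{incr},
\[
\|Y-X\|_q\leq\sum_{j=0}^{J+1}\|Z_j-Z_{j-1}\|_{2q}\,\Pb[Z_j\neq Z_{j-1}]^{1/(2q)}\leq C_q.\qedhere
\]
\end{proof}

\subsection{Study of the variance}\label{sec-var}
Write $D:=Y-X$. For $0\leq i\leq J$, let $D^{(i)}$ be the value of $D$ after the variables $(U_v)_{v\in\Lambda_i}$ are replaced by independent copies.

\begin{lemma}\label{resample}
There is an absolute constant $\delta>0$ such that $\Pb[D\neq D^{(i)}]\leq C2^{-\delta(J-i)}$ for $0\leq i\leq J$.
\end{lemma}
\begin{proof}
Let $m:=\lfloor(i+J)/2\rfloor$. Suppose that $\Lambda_m\setminus\Lambda_i$ contains a $1/2$-open ring $\Gamma$. By (i), applied to the $m-i$ shells in this region, this fails with probability at most $(1-c)^{m-i}$.

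The configurations defining $Y$ and $Z_m$ agree on and inside $\Gamma$, and travel along $\Gamma$ is free. Therefore each of $Y$ and $Z_m$ equals $T_{1/2}(0,\Gamma)$ plus a passage time from $\Gamma$ outwards, which involves only sites outside $\Gamma$. The first term cancels in $Y-Z_m$. Since $\Lambda_i$ lies inside $\Gamma$, the resampling does not change $Y-Z_m$.

If moreover $Z_m=X$ both before and after the resampling, then $D=D^{(i)}$. By Lemma \ref{small},
\[
\Pb[D\neq D^{(i)}]\leq(1-c)^{m-i}+2C2^{-\varepsilon(J-m)},
\]
and the choice of $m$ gives the claim.
\end{proof}

\begin{proof}[Proof of (\ref{main2})]
Let $\xi_i:=Y_i-Y_{i-1}$, so that $Y=\sum_{i=0}^{J+1}\xi_i$. Since $X=Y-D$,
\begin{equation}\label{expand}
\Var[X]-\Var[Y]=\Var[D]-2\sum_{i=0}^{J+1}\Cov(D,\xi_i).
\end{equation}
By (\ref{main1}) and Lemma \ref{incr}, both $\Var[D]$ and $|\Cov(D,\xi_{J+1})|$ are at most $C$.

For $i\leq J$, the variable $\xi_i$ is a function of $(U_v)_{v\in\Lambda_i}$. It is thus independent of $D^{(i)}$, which has the same law as $D$. By H\"older's inequality, (\ref{main1}) and Lemmas \ref{incr} and \ref{resample},
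\[
|\Cov(D,\xi_i)|=\big|\Eb[(D-D^{(i)})\xi_i]\big|\leq2\|D\|_3\|\xi_i\|_3\,\Pb[D\neq D^{(i)}]^{1/3}\leq C2^{-\delta(J-i)/3}.
\]
Summing over $i$ in (\ref{expand}) proves (\ref{main2}), and with it Theorem \ref{main}.
\end{proof}

\begin{remark}
One may prefer not to count the last site of the path in $T(0,\partial B(r))$. Then $Y=\tau(\omega[B(L),1])$, and the proof applies unchanged.
\end{remark}

\subsection{Proof of Corollary \ref{cor}}\label{sec-cor}
\begin{proof}
By (vi), $\log L(p)/\ell(p)\to1$. Since $Y(p)=c_{L(p)}$, Theorem \ref{critical} holds with $Y(p)$ and $\ell(p)$ in place of $c_n$ and $\log n$. Theorem \ref{main} then gives the limits for $\Eb[X]$ and $\Var[X]$.

For the almost sure limit, take $p_k:=1/2+e^{-k}$, so that $\ell(p_k)=4k/3$. By (\ref{main1}) we have $\Eb\big[\sum_kD(p_k)^2/k^2\big]<\infty$. Hence $D(p_k)/k\to0$ and $X(p_k)/\ell(p_k)\to\kappa$ almost surely. Both $X(p)$ and $\ell(p)$ are nonincreasing in $p$, and $\ell(p_{k+1})/\ell(p_k)\to1$. So the limit holds as $p\searrow1/2$.

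Finally, $(D-\Eb[D])/\sqrt{\ell(p)}\to0$ in $L^2$. Thus $(X-\Eb[X])/(\sigma\sqrt{\ell(p)})$ has the same limit law $N(0,1)$ as $(Y-\Eb[Y])/(\sigma\sqrt{\ell(p)})$. It remains to take $\eta(p):=\Eb[X]/(\kappa\,\ell(p))-1$.
\end{proof}

\end{document}
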